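\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\Sb}{\underline{S}}
\newcommand{\even}{{\overline 0}}
\newcommand{\odd}{{\overline 1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
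\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

\title{Short Proofs of the Structure and Reconstruction Theorems\\
for Killing (Super)Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An admissible connection on a spinor bundle determines a Killing (super)algebra. Beckett proved that this algebra is a filtered deformation of a graded subalgebra of a generalised Poincar\'e (super)algebra. In the highly supersymmetric case he also proved that integrable Spencer cocycles define such deformations, and that realisable deformations can be represented on homogeneous spin manifolds. We give short, self-contained proofs of these three theorems in their full generality. The structure theorem follows by evaluating the Lie derivative at a zero of a Killing vector, the integration theorem from the fact that the isotropy and the spinor bilinears span the even part, and the reconstruction theorem by checking one equivariant map at one point. We need no curvature identities, Killing transport, Nomizu maps or Cheng--Kac deformation theory.

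\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 17B66; 83E50; 17B56; 53C27.
\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Killing spinors and their algebras.}
The Killing spinors of both Riemannian geometry and supergravity are parallel for a connection $D=\nabla-\beta$, where $\nabla$ is the Levi-Civita connection and $\beta$ is a one-form with values in spinor endomorphisms. A Dirac current turns a pair of them into a vector field. In favourable cases these vector fields are Killing, and one obtains a Lie superalgebra, as in 11-dimensional supergravity \cite{FMP}, or a Lie algebra, as on certain round spheres \cite{FO}. Beckett \cite{B} treated both phenomena at once, for any signature and any of the Dirac currents classified in \cite{AC}, by isolating a class of \emph{admissible} connections.

\medskip\noindent
{\bf Filtered deformations and reconstruction.}
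The central statement of \cite{B} is the \emph{structure theorem} \cite[Theorem~3.10]{B}: the Killing (super)algebra of an admissible connection is a filtered deformation of a graded subalgebra of a flat model. For high supersymmetry there is a partial converse in two parts. The \emph{integration theorem} \cite[Theorem~4.24]{B} builds a deformation from a Spencer cocycle, and the \emph{reconstruction theorem} \cite[Theorem~5.6]{B} builds a homogeneous spin manifold from a deformation. These results go back to work of Figueroa-O'Farrill and Santi in 11 dimensions \cite{FS,Santi}. They have been extended along the same lines to generalised spin structures \cite{B2}; see \cite{DGS,dMF} for recent work in this framework.

\medskip\noindent
{\bf The simplifications.}
The theorems are not new; the arguments differ from those of \cite{B,FS} as follows.

The structure theorem is proved there by Killing transport. One computes all brackets at a point, curvature terms included, checks that a candidate graded subspace is a subalgebra, and then compares it with the associated graded algebra. But apart from the Dirac current, the only brackets that survive in the associated graded algebra involve a Killing vector $X$ which vanishes at the point, and there $\eL_X$ is an algebraic operator. This one observation gives the theorem, including the subalgebra property.

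The integration theorem is proved in \cite{B} by splitting the Jacobi identity into components, reparametrising the five quadratic ones, and deducing three of these from the other two by calculation. Uniqueness is taken from the theory of Cheng and Kac \cite{CK}. We keep the even part unsplit. The two integrability conditions are then exactly the mixed Jacobi identities, and both closure and the even Jacobi identity follow without calculation.

The reconstruction theorem is proved in \cite{B} using Wang's theorem, the Nomizu map of a non-reductive space and Killing transport data. We use the same spinor fields, but obtain the brackets by differentiating their equivariance. The Killing spinor equation then needs checking only at the origin, where it comes down to the uniqueness of the Levi-Civita connection. The spin structure comes from the fact that the connected spin group acts faithfully on the relevant spinors.

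\medskip\noindent
{\bf Origin of the ideas.}
The operator $A_X=-\nabla X$ is Kostant's \cite{Kostant}. The filtration by order of vanishing is the one used in \cite{B,FS} and is classical \cite{GS}; see \cite{CN,KST} for general results on Cartan geometries and supergeometries. The redundancy of the even Jacobi identities was found by calculation in \cite[Section~5]{Santi} and \cite[Lemma~4.21]{B}. Our explanation of it adapts the idea behind the standard embedding of a Lie or anti-Lie triple system \cite{Jacobson,Okubo}, although here the even part need not act faithfully on the odd part.

\medskip\noindent
{\bf Aim and structure.}
Section~\ref{sec:background} fixes conventions. Section~\ref{sec:killing} proves the structure theorem, Section~\ref{sec:defs} the integration theorem and Section~\ref{sec:recon} the reconstruction theorem. No result of \cite{B} is used. Beyond elementary Lie theory and differential geometry we quote only the homogeneity theorem, which \cite{B} also quotes, and it serves only to show that our hypothesis \eqref{eq:H} covers the highly supersymmetric case.

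\section{Background}\label{sec:background}

\subsection{Flat models and normalised cocycles}

Let $(V,\eta)$ be a real inner product space of any signature and $S$ a finite direct sum of real spinor modules. A \emph{Dirac current} is an $\fso(V)$-equivariant bilinear map $\kappa\colon S\times S\to V$, either symmetric or skew. The \emph{flat model} is
\[
 \fs=\fs_{-2}\oplus\fs_{-1}\oplus\fs_0=V\oplus S\oplus\fso(V),
\]
whose non-zero brackets are the action of $\fso(V)$ and $[s,t]=\kappa(s,t)$. It is a Lie superalgebra if $\kappa$ is symmetric and a $\mathbb Z_2$-graded Lie algebra if $\kappa$ is skew, and the prefix ``(super)'' is to be read accordingly. In either case the Jacobi identity for even $x,y,z$ and odd $r,s,t$ has four parts:
\begin{gather}
 [[x,y],z]=[x,[y,z]]-[y,[x,z]],\tag{J0}\label{J0}\\
 [[x,y],s]=[x,[y,s]]-[y,[x,s]],\tag{J1}\label{J1}\\
 [x,[s,t]]=[[x,s],t]+[s,[x,t]],\tag{J2}\label{J2}\\
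 [[r,s],t]+[[s,t],r]+[[t,r],s]=0.\tag{J3}\label{J3}
\end{gather}

To a linear map $\beta\colon V\to\End S$, $v\mapsto\beta_v$, we attach $\gamma\colon S\times S\to\End V$ by
\begin{equation}\label{eq:gamma}
 \gamma(s,t)v=-\kappa(\beta_vs,t)-\kappa(s,\beta_vt).
\end{equation}
We call $\beta$ a \emph{normalised cocycle} if $\gamma$ takes values in $\fso(V)$ and
\begin{equation}\label{eq:cubic}
 \bigl(\beta_{\kappa(r,s)}+\gamma(r,s)\bigr)t+\text{cyclic permutations of }(r,s,t)=0
\end{equation}
for all $r,s,t\in S$. These are the equations for $\beta+\gamma$ to be a Spencer $(2,2)$-cocycle of $\fs$. An element $A\in\fso(V)$ acts by
\[
 (A\cdot\beta)_v=[A,\beta_v]-\beta_{Av},\qquad
 (A\cdot\gamma)(s,t)=[A,\gamma(s,t)]-\gamma(As,t)-\gamma(s,At).
\]
As $\kappa$ is invariant, $A\cdot\beta=0$ implies $A\cdot\gamma=0$.

\subsection{Filtered deformations}

A \emph{filtered deformation} of a graded subalgebra $\fa\subseteq\fs$ is a Lie (super)algebra $\fg$ with a filtration
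\[
 \fg=\fg^{-2}\supseteq\fg^{-1}=\fg^0\oplus\fg_\odd\supseteq\fg^0\supseteq\fg^1=0,
 \qquad \fg^0\subseteq\fg_\even,\qquad [\fg^i,\fg^j]\subseteq\fg^{i+j},
\]
and an isomorphism of graded algebras $\Gr\fg=\bigoplus_i\fg^i/\fg^{i+1}\cong\fa$. Here $\fg^i=\fg$ for $i\leq-2$. An \emph{equivalence} between two deformations of $\fa$ is a filtered isomorphism of $\mathbb Z_2$-graded algebras which induces the identity of $\fa$.

\subsection{Lie derivatives}\label{sec:lie}

Let $(M,g)$ be a connected pseudo-Riemannian manifold with a spin structure $P$ whose structure group, $\Spin(V)$ or its identity component $\Spin_0(V)$, preserves $\kappa$. This covers the three cases allowed in \cite[Lemma~3.3]{B}. Let $\Sb$ be the bundle associated to $S$; then $\kappa$ defines a parallel bundle map $\Sb\otimes\Sb\to TM$. For a vector field $X$ put $A_X=-\nabla X$, so that $X$ is Killing exactly when $A_X$ is skew. Since $\nabla$ has no torsion,
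\begin{equation}\label{eq:torsion}
 [X,Y]=\nabla_XY+A_XY=A_XY-A_YX.
\end{equation}

The local flow of a Killing vector $X$ acts on orthonormal frames and lifts uniquely to the covering $P$. Differentiating the pull-back by this flow defines $\eL_XT$ for a section $T$ of any associated vector bundle. The generator of the lifted flow differs from the horizontal lift of $X$ by a section of $\ad P$, which \eqref{eq:torsion} identifies. The result is Kosmann's formula \cite{Kosmann,BG},
\begin{equation}\label{eq:kosmann}
 \eL_XT=\nabla_XT+A_X\cdot T.
\end{equation}
The lifted flow preserves $\nabla$ and $\kappa$, so $\eL_X$ commutes with $\nabla$ and is a derivation of $\kappa$. As always, $[\eL_X,\eL_Y]=\eL_{[X,Y]}$.

Finally, if $X$ is Killing and both $X$ and $A_X$ vanish at a point $p$, then $X=0$. Indeed, the flow fixes $p$ and $T_pM$ and commutes with $\exp_p$, so $X$ vanishes near $p$; the set of such points is therefore open and closed.

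\section{Killing (super)algebras of spinor connections}\label{sec:killing}

\subsection{Admissible connections}

Let $D=\nabla-\beta$ be a connection on $\Sb$, define $\gamma$ pointwise by \eqref{eq:gamma}, and put
\[
 \fV_D=\{X\text{ Killing}\mid\eL_X\beta=0\},\qquad
 \fS_D=\{\epsilon\in\Gamma(\Sb)\mid D\epsilon=0\},\qquad
 \fK_D=\fV_D\oplus\fS_D,
\]
with brackets $[X,Y]=\eL_XY$, $[X,\epsilon]=\eL_X\epsilon$ and $[\epsilon,\zeta]=\kappa(\epsilon,\zeta)$. For completeness we begin with \cite[Theorem~3.5]{B}, whose proof is essentially unchanged.

\begin{Theorem}[existence]\label{thm:exist}
$\fK_D$ is a Lie (super)algebra if and only if $\gamma(\epsilon,\zeta)$ is skew and $\eL_{\kappa(\epsilon,\zeta)}\beta=0$ for all $\epsilon,\zeta\in\fS_D$, and \eqref{eq:cubic} holds for all triples of elements of $\fS_D$.
\end{Theorem}

\begin{proof}
The stabiliser $\fV_D$ of $\beta$ is a Lie algebra, and it preserves $\fS_D$ because its Lie derivatives commute with $D$. The identities \eqref{J0}--\eqref{J2} are among the properties in Section~\ref{sec:lie}. For $\epsilon,\zeta\in\fS_D$ the Leibniz rule gives $A_{\kappa(\epsilon,\zeta)}=\gamma(\epsilon,\zeta)$, so the first two conditions say that $\kappa(\epsilon,\zeta)\in\fV_D$. By \eqref{eq:kosmann} this vector then acts on $\fS_D$ as $\beta_{\kappa(\epsilon,\zeta)}+\gamma(\epsilon,\zeta)$, so the third condition is \eqref{J3}.
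\end{proof}

\begin{Definition}
The connection $D$ is \emph{admissible} if $\beta$ is a normalised cocycle at every point and $\eL_{\kappa(\epsilon,\zeta)}\beta=0$ for all $\epsilon,\zeta\in\fS_D$. In that case $\fK_D$ is its \emph{Killing (super)algebra}.
\end{Definition}

\subsection{The structure theorem}

\begin{Theorem}[structure]\label{thm:structure}
If $D$ is admissible, or more generally if $\fK_D$ is a Lie (super)algebra, then $\fK_D$ is a filtered deformation of a graded subalgebra of $\fs$.
\end{Theorem}

\begin{proof}
Fix $p\in M$, and use an element of $P_p$ to identify $T_pM$ with $V$ and $\Sb_p$ with $S$. Define subspaces $\fK^i$ and linear maps $\sigma_i\colon\fK^i\to\fs_i$ by
\begin{align*}
 \fK^{-2}&=\fK_D, & \sigma_{-2}(X+\epsilon)&=X_p,\\
 \fK^{-1}&=\fK^0\oplus\fS_D, & \sigma_{-1}(X+\epsilon)&=\epsilon_p,\\
 \fK^{0}&=\{X\in\fV_D\mid X_p=0\}, & \sigma_0(X)&=(A_X)_p,
\end{align*}
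and let $\fK^1=0$. A parallel spinor is determined by $\epsilon_p$, and a Killing vector by $X_p$ and $(A_X)_p$. Hence $\ker\sigma_i=\fK^{i+1}$, and the $\sigma_i$ induce an injective graded linear map $\sigma\colon\Gr\fK_D\to\fs$.

If $X\in\fK^0$, then \eqref{eq:kosmann} at $p$ reads
\[
 (\eL_XT)_p=\sigma_0(X)\cdot T_p .
\]
Take $T=Y$, $T=\epsilon$ and $T=A_Y$, noting that $\eL_XA_Y=A_{[X,Y]}$ because $\eL_X$ commutes with $\nabla$. We find that $\ad X$ preserves every $\fK^i$ and that $\sigma_i([X,y])=[\sigma_0(X),\sigma_i(y)]$ for $y\in\fK^i$. Also $\sigma_{-2}([\epsilon,\zeta])=\kappa(\epsilon_p,\zeta_p)$ by definition. Every other pair of degrees has sum less than $-2$, where there is nothing to check. Thus $\fK^\bullet$ is an algebra filtration and $\sigma$ is an injective homomorphism. Its image is the required graded subalgebra.
\end{proof}

\section{Realisable subdeformations of the flat model}\label{sec:defs}

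\subsection{Homogeneity}

From now on $\fa=V\oplus S'\oplus\fh$ is a graded subalgebra of $\fs$, with $V\neq0$, such that
\begin{equation}\tag{H}\label{eq:H}
 \kappa(S',S')\ \text{spans}\ V.
\end{equation}
The following theorem shows that this includes the \emph{highly supersymmetric} subalgebras of Poincar\'e superalgebras, which are the setting of \cite[Theorems~4.24 and~5.6]{B}. We make no other assumption on the signature or on $\kappa$ (compare \cite[Remark~4.11]{B}).

\begin{Theorem}[homogeneity theorem \cite{FH,Hustler}]
Let $V$ be Lorentzian with $\dim V>2$. Let $\kappa$ be symmetric and causal, meaning that $\kappa(s,s)$ is a non-zero timelike or null vector for $s\neq0$. Then \eqref{eq:H} holds whenever $\dim S'>\frac12\dim S$.
\end{Theorem}

We need two elementary lemmas. The second is the usual argument for the uniqueness of the Levi-Civita connection.

\begin{Lemma}\label{lem:faithful}
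Only $0\in\fso(V)$ annihilates $S'$, and only $1\in\Spin_0(V)$ fixes $S'$ pointwise.
\end{Lemma}

\begin{proof}
By \eqref{eq:H} and the equivariance of $\kappa$, such an element acts trivially on $V$. In the first case it is therefore zero. In the second it is $\pm1$, and $-1$ acts as $-\mathrm{id}$ on $S'\neq0$.
\end{proof}

\begin{Lemma}\label{lem:koszul}
Let $x\mapsto v_x$ be a linear map from a Lie algebra onto $V$. There is at most one linear map $x\mapsto A_x\in\fso(V)$ with $v_{[x,y]}=A_xv_y-A_yv_x$ for all $x,y$.
\end{Lemma}

\begin{proof}
Let $\nu$ be the difference of two such maps. The form $f(x,y,z)=\eta(\nu(x)v_y,v_z)$ is symmetric in $x,y$ and skew in $y,z$, so $f(x,y,z)=-f(y,z,x)$. Applying this three times gives $f=0$, whence $\nu=0$.
\end{proof}

\subsection{Admissibility and integrability}

The next definition is \cite[Definitions~4.16, 4.17 and~4.23]{B}, with the Spencer coboundary of $\lambda$ written out. In it, $v,w$ range over $V$ and $s,t$ over $S'$.

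\begin{Definition}\label{def:adm}
Let $\beta$ be an $\fh$-invariant normalised cocycle and $\lambda\colon V\to\fso(V)$ a linear map, and put
\[
 \alpha(v,w)=\lambda(v)w-\lambda(w)v,\quad
 \beta^\lambda(v,s)=\beta_vs+\lambda(v)s,\quad
 \gamma^\lambda(s,t)=\gamma(s,t)-\lambda(\kappa(s,t)).
\]
\begin{enumerate}
\item[(1)] The pair $(\beta,\lambda)$ is \emph{admissible} if $\beta^\lambda$ takes values in $S'$ and $\gamma^\lambda$ in $\fh$. The resulting sums $\alpha+\beta^\lambda+\gamma^\lambda$ are the admissible Spencer cocycles of $\fa$.
\item[(2)] An admissible pair is \emph{integrable} if some bilinear map $\theta\colon V\times V\to\fso(V)$ satisfies
\begin{align}
 \theta(v,w)s&=[\beta_v,\beta_w]s+(\lambda(v)\cdot\beta)_ws-(\lambda(w)\cdot\beta)_vs,\label{eq:I1}\\
 \theta(v,\kappa(s,t))&=\gamma(\beta_vs,t)+\gamma(s,\beta_vt)-(\lambda(v)\cdot\gamma)(s,t).\label{eq:I2}
\end{align}
\item[(3)] A filtered deformation $\fg$ of $\fa$ is \emph{realisable} if, for some splitting $\fg_\even=V\oplus\fh$ and some admissible pair,
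\[
 [v,w]\equiv\alpha(v,w)\bmod\fh,\qquad [v,s]=\beta^\lambda(v,s),\qquad [s,t]=\kappa(s,t)+\gamma^\lambda(s,t).
\]
\end{enumerate}
\end{Definition}

In (3) we have identified $\fg^0$ with $\fh$ and $\fg_\odd$ with $S'$. If $\fg$ is realisable, write $v_x=v$ and $A_x=\lambda(v)+B$ for $x=v+B\in V\oplus\fh$. Then
\begin{equation}\label{eq:R}
 v_{[x,y]}=A_xv_y-A_yv_x,\qquad [x,s]=A_xs+\beta_{v_x}s,\qquad v_{[s,t]}=\kappa(s,t)
\end{equation}
for all $x,y\in\fg_\even$ and $s,t\in S'$. When $x$ or $y$ lies in $\fh$ these identities hold because $\Gr\fg=\fa$, and the remaining cases are contained in (3).

\subsection{The integration theorem}

\begin{Theorem}[integration]\label{thm:integrate}
Let $(\beta,\lambda)$ be admissible and integrable. For $A,B\in\fh$, $v,w\in V$ and $s,t\in S'$, the brackets
\begin{equation}\label{eq:brackets}
\begin{gathered}
 {[A,B]}=AB-BA,\qquad [A,s]=As,\qquad [A,v]=Av+\bigl([A,\lambda(v)]-\lambda(Av)\bigr),\\
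 [s,t]=\kappa(s,t)+\gamma^\lambda(s,t),\qquad [v,s]=\beta^\lambda(v,s),\\
 [v,w]=\alpha(v,w)+\bigl(\theta(v,w)+[\lambda(v),\lambda(w)]-\lambda(\alpha(v,w))\bigr)
\end{gathered}
\end{equation}
take values in $\fa$ and define a realisable filtered deformation of $\fa$. The deformations defined by $(\beta,\lambda)$ and $(\beta',\lambda')$ are equivalent if and only if $\beta$ and $\beta'$ agree on $V\otimes S'$.
\end{Theorem}

\begin{proof}
By \eqref{eq:I1} and Lemma~\ref{lem:faithful}, $\theta$ is skew. For $x=(v,A)$ and $y=(w,B)$ in $V\oplus\fso(V)$ and $s,t\in S'$, put
\[
 [x,y]=\bigl(Aw-Bv,\,[A,B]+\theta(v,w)\bigr),\qquad
 \rho(x)=A+\beta_v,\qquad
 b(s,t)=\bigl(\kappa(s,t),\gamma(s,t)\bigr).
\]
Let $\fk=\{(v,A)\mid A-\lambda(v)\in\fh\}$, and let $I$ be the span of $b(S',S')$. Admissibility says that $\rho(\fk)$ preserves $S'$ and that $I\subseteq\fk$. By \eqref{eq:H},
\[
 \fk=\fh+I.
\]
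On $\fg=\fk\oplus S'$ set $[x,s]=\rho(x)s$ and $[s,t]=b(s,t)$. Then \eqref{J3} is \eqref{eq:cubic}. Expanding the definitions gives
\begin{align*}
 [\rho(x),\rho(y)]-\rho([x,y])&=[\beta_v,\beta_w]+(A\cdot\beta)_w-(B\cdot\beta)_v-\theta(v,w),\\
 [x,b(s,t)]-b(\rho(x)s,t)-b(s,\rho(x)t)
 &=\bigl(0,\,\theta(v,\kappa(s,t))+(A\cdot\gamma)(s,t)-\gamma(\beta_vs,t)-\gamma(s,\beta_vt)\bigr),
\end{align*}
where the zero comes from \eqref{eq:gamma} and the equivariance of $\kappa$. For $x,y\in\fk$, the $\fh$-invariance of $\beta$ and $\gamma$ lets us replace $A$ by $\lambda(v)$ and $B$ by $\lambda(w)$ on the right. So \eqref{eq:I1} is \eqref{J1}, and \eqref{eq:I2} is \eqref{J2}.

By \eqref{J2} we have $[\fk,I]\subseteq I$, so $\fk=\fh+I$ is closed under the bracket. Moreover, \eqref{J2} says that the surjection $b\colon S'\otimes S'\to I$ intertwines the action of $x$ on $S'\otimes S'$ with $\ad x$. The former action respects brackets by \eqref{J1}, so \eqref{J0} holds for $z\in I$. The Jacobiator of $\fk$ is alternating, so it vanishes as soon as any argument lies in $I$. It also vanishes on the Lie algebra $\fh$, and hence on all of $\fk=\fh+I$.

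Thus $\fg$ is a Lie (super)algebra. Identifying $v\in V$ with $(v,\lambda(v))\in\fk$ turns its brackets into \eqref{eq:brackets}. These differ from the brackets of $\fa$ by terms of positive degree, so $\fg$ is a filtered deformation of $\fa$, and it is realisable by definition.

Suppose that $\beta$ and $\beta'$ agree on $V\otimes S'$. Then $b=b'$, so $\fk=\fh+I=\fk'$, and the actions on $S'$ coincide. The even brackets agree on $\fh\times\fh$ and, by \eqref{J2}, on $\fk\times I$. So the two filtered algebras are equal. Conversely, an equivalence $F$ is the identity on $S'$ and satisfies $v_{Fx}=v_x$. Lemma~\ref{lem:koszul} and the first identity in \eqref{eq:R} give $A'_{Fx}=A_x$, and the second identity then gives $\beta'_vs=\beta_vs$.
\end{proof}

\begin{Remark}
The word ``isomorphic'' in \cite[Theorem~4.24]{B} has to be read as ``equivalent'' in our sense, and the isomorphisms constructed there are indeed equivalences \cite[Section~4.5.1]{B}. For arbitrary filtered isomorphisms the ``only if'' would fail, since the dilation $(v,s,A)\mapsto(c^2v,cs,A)$ carries the algebra defined by $(\beta,\lambda)$ onto the one defined by $(c^{-2}\beta,c^{-2}\lambda)$.
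\end{Remark}

\section{Highly supersymmetric homogeneous spin manifolds}\label{sec:recon}

Let $\fg$ be a realisable filtered deformation of $\fa$, with $\beta$, $v_x$ and $A_x$ as in \eqref{eq:R}. Let $G$ be the connected and simply connected Lie group with Lie algebra $\fg_\even$, and $H\subseteq G$ the connected subgroup with Lie algebra $\fh$. The adjoint action of $\fg_\even$ on $\fg$ integrates to an action $\Ad$ of $G$ by automorphisms.

\subsection{The spin lift}

\begin{Lemma}\label{lem:lift}
The inclusion $\fh\subseteq\fso(V)$ integrates to a homomorphism $\varphi\colon H\to\Spin_0(V)$. It satisfies $\Ad_hs=\varphi(h)s$ and $v_{\Ad_hx}=\varphi(h)v_x$ for $h\in H$, $s\in S'$ and $x\in\fg_\even$.
\end{Lemma}

\begin{proof}
Let $H_1\subseteq\Spin_0(V)$ and $H_2\subseteq\GL(S')$ be the connected subgroups with Lie algebras $\fh$ and $\fh|_{S'}$. By Lemma~\ref{lem:faithful}, restriction to $S'$ is an isomorphism $H_1\to H_2$. Let $\varphi$ be $\Ad|_{S'}\colon H\to H_2$ followed by the inverse of this isomorphism. The two identities hold infinitesimally, and $H$ is connected.
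\end{proof}

\subsection{The reconstruction theorem}

\begin{Theorem}[reconstruction]\label{thm:recon}
Suppose that $H$ is closed. Then $M=G/H$ has an invariant metric with the signature of $\eta$ and a homogeneous spin structure, whose spinor bundle $\Sb=G\times_HS$ carries a Dirac current $\kappa$ and a connection $D$. There is an injective $\mathbb Z_2$-graded linear map $\Psi\colon\fg\to\fV_D\oplus\fS_D$ such that
\begin{equation}\label{eq:hom}
 \Psi([x,y])=\eL_{\Psi(x)}\Psi(y),\qquad \Psi([s,t])=\kappa(\Psi(s),\Psi(t))
\end{equation}
for all $x\in\fg_\even$, $y\in\fg$ and $s,t\in\fg_\odd$. If $\Psi(\fg_\odd)=\fS_D$, then $D$ is admissible. Whenever $D$ is admissible, $\Psi$ embeds $\fg$ in the Killing (super)algebra $\fK_D$.
\end{Theorem}

\begin{proof}
For $x\in\fg_\even$ let $\Psi(x)$ be the vector field on $M$ with flow $\exp(-\tau x)$. Identify the tangent space at $o=eH$ with $V$ so that $\Psi(x)_o=v_x$. By Lemma~\ref{lem:lift}, the isotropy representation is then the action of $H$ on $V$ through $\varphi$. Hence $\eta$ extends to an invariant metric, and $P=G\times_H\Spin_0(V)$ is a homogeneous spin structure for it (extend the structure group if $\Spin(V)$ is preferred). Since $H$ is connected, it fixes $\kappa$ and $\beta$, which therefore extend to $G$-invariant fields. Put $D=\nabla-\beta$. Both the metric and $\beta$ are invariant, so $\Psi(x)\in\fV_D$.

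For $s\in S'$ define a section of $\Sb$ by
\[
 \Psi(s)_{aH}=[a,\Ad_{a^{-1}}s],\qquad a\in G.
\]
This is well defined by Lemma~\ref{lem:lift}, and $\Psi(s)_o=s$. By construction $\Psi$ is equivariant: $a\cdot\Psi(y)=\Psi(\Ad_ay)$ for all $y\in\fg$. The action of $\exp(\tau x)$ on sections is the pull-back by the lifted flow of $\Psi(x)$. Differentiating the equivariance at $a=\exp(\tau x)$, $\tau=0$, thus gives the first identity in \eqref{eq:hom}.

We now work at $o$. By that identity and \eqref{eq:torsion}, the map $x\mapsto(A_{\Psi(x)})_o$ satisfies the first equation in \eqref{eq:R}. Lemma~\ref{lem:koszul} therefore gives $(A_{\Psi(x)})_o=A_x$. By \eqref{eq:kosmann} and the other two equations in \eqref{eq:R},
\[
 \bigl(\nabla_{\Psi(x)}\Psi(s)\bigr)_o=[x,s]-A_xs=\beta_{v_x}s,\qquad
 \Psi([s,t])_o=\kappa(s,t).
\]
So $D\Psi(s)$ and $\Psi([s,t])-\kappa(\Psi(s),\Psi(t))$ vanish at $o$ for all $s,t\in S'$. Both depend $G$-equivariantly on their arguments and $G$ is transitive, so they vanish everywhere. The map $\Psi$ is injective because it determines $s$, $v_x$ and $A_x$, and the last two determine $x$.

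Finally, $\beta$ is a normalised cocycle at every point. If $\Psi(\fg_\odd)=\fS_D$, then \eqref{eq:hom} gives $\kappa(\fS_D,\fS_D)\subseteq\Psi(\fg_\even)\subseteq\fV_D$, so $D$ is admissible. For admissible $D$, \eqref{eq:hom} says that $\Psi$ is a homomorphism into $\fK_D$.
\end{proof}

\begin{Remark}
The two provisos in Theorem~\ref{thm:recon}, that $H$ be closed and that $D$ be admissible when $\Psi(\fg_\odd)\neq\fS_D$, are those of \cite[Theorem~5.6]{B}. We do not address whether they can be removed.
\end{Remark}

\end{document}
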